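# A short proof of Kuno's formula for the homology-valued invariant of fatgraph spines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuno found an explicit primitive $\xi$ for the difference of two cocycles on the fatgraph complex of a once bordered surface. His proof checks six configurations of a flip. We write the contribution of a vertex in a cyclically symmetric form, after which one short computation treats every flip. We also give short proofs of his theorems on $\xi$ modulo 2. Finally, we answer his question on primitivity: $\xi_G$ can be divisible by 5 in every genus $g\ge3$.

## 1. Definitions and results

### Setting

Let $\Sigma$ be a compact connected oriented surface of genus $g\ge1$ with one boundary component. Let $\mathcal M$ be its mapping class group relative to the boundary, and let $H=H_1(\Sigma;\mathbb Z)$, with intersection form $x\cdot y$. Fix $p\in\partial\Sigma$.

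A *spine* is an embedded graph $G\subset\Sigma$ whose inclusion is a homotopy equivalence, which meets $\partial\Sigma$ only in a univalent vertex at $p$, and whose other vertices are trivalent. Spines are taken up to isotopy relative to $\partial\Sigma$. The edge at $p$ is the *tail*. By Euler's formula there are $4g-1$ trivalent vertices. We write $\bar x$ for the reverse of an oriented edge $x$. We write a trivalent vertex as $(x,y,z)$, listing its incoming edges counterclockwise.

**The tour.** Cutting $\Sigma$ along $G$ gives a disc $D$. Reading $\partial D$ clockwise lists every oriented edge once, beginning with the tail oriented away from $p$. Call this list the *tour*. It keeps $D$ on its right, so a vertex $(x,y,z)$ gives three consecutive pairs in the tour:
$$x\bar y,\qquad y\bar z,\qquad z\bar x.$$
In particular $G$ has no loops, since at a vertex $(x,\bar x,z)$ the edge $x$ would follow itself. An oriented edge $x$ is *preferred* if it comes before $\bar x$.

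**Homology markings** [MP]. Let $\hat x$ be the loop that meets $G$ once, crossing $x$ from left to right. In $D$ it is a chord from the side $x$ to the side $\bar x$. *In linear combinations and intersection numbers we write $x$ for the class $[\hat x]\in H$.*

For a 1-cycle $\gamma$ of $G$, the number $x\cdot\gamma$ is the coefficient of the edge $x$ in $\gamma$. Since the intersection form is unimodular, the classes $x$ generate $H$, and
$$\bar x=-x,\qquad x+y+z=0\quad\text{at each vertex }(x,y,z).$$

**Flips.** A *flip* $W\colon G\to G'$ collapses a non-tail edge $e$ and expands it the other way. It replaces the vertices
$$(a,b,e),\ (c,d,\bar e)\qquad\text{by}\qquad(b,c,f),\ (d,a,\bar f).$$
The edges underlying $a,b,c,d$ need not be distinct. Any two spines are joined by a sequence of flips [P]. Put
$$j'(W)=(b\cdot c)\,a+(c\cdot a)\,b+(a\cdot b)\,c,\qquad m(W)=a+c.$$
Here $j'$ is the contraction of the Morita–Penner cocycle $a\wedge b\wedge c$ [MP], and $m$ is the Kuno–Penner–Turaev cocycle [KPT].

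**Kuno's sum.** Write a vertex as $v=(x,y,z)$, with $x$ the earliest of $x,y,z$ in the tour. There are two possible orders, and $\xi_v\in H$ is defined accordingly:

| type | order in the tour | $\xi_v$ |
|---|---|---|
| 1 | $x\bar y\ \cdots\ y\bar z\ \cdots\ z\bar x$ | $y-z$ |
| 2 | $x\bar y\ \cdots\ z\bar x\ \cdots\ y\bar z$ | $x-z$ |

Set $\xi_G=\sum_v\xi_v$, summed over the trivalent vertices. In Kuno's notation, $\xi_v=\mu(e_v)-\mu(f_v)$.

### Known results

The main theorem of [K] is the following.

**Theorem A** (Kuno [K, Proposition 3.1 and Theorem 3.4]). *The map $G\mapsto\xi_G$ is the unique $\mathcal M$-equivariant map from spines to $H$ such that*
$$\xi_{G'}-\xi_G=2j'(W)-m(W)\qquad\text{for every flip }W\colon G\to G'.$$

Summing along flips from $G$ to $\varphi(G)$ shows that the crossed homomorphism on $\mathcal M$ given by $2j'-m$ is $\varphi\mapsto\varphi\xi_G-\xi_G$. This is the property by which Kuno first defines $\xi_G$.

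His other two principal results concern $\xi_G$ modulo 2. A *quadratic form* is a map $Q\colon H/2H\to\mathbb Z/2$ with $Q(h+h')=Q(h)+Q(h')+h\cdot h'$. Quadratic forms correspond naturally to spin structures on $\Sigma$ [J]. For an edge with preferred orientation $x$, consider the oriented edges strictly between $x$ and $\bar x$ in the tour. Let $q(x)$ count the preferred ones and $\bar q(x)$ the others, both modulo 2.

**Theorem B** (Kuno [K, Theorem 5.2, Proposition 6.5 and Theorem 6.7]). *We have $\xi_G\notin2H$. The functions $q$ and $\bar q$ are the values on the edge classes of unique quadratic forms. The difference of these forms is $h\mapsto\xi_G\cdot h$, so they are distinct.*

The only proof of Theorem A that I know is Kuno's. It obtains existence from the cohomology classes of the two cocycles, computed in [MP] and [KPT], with a correction to the latter. It then verifies the formula by distinguishing six orders of $a,b,c,d$ in the tour. Each order requires finding three intersection numbers and the type and earliest edge of four vertices. One case is written out and five are left to the reader.

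### What is new

1. **A proof of Theorem A with no case distinction on flips** (§2). It consists of two identities at a single vertex, read off from the table above, and one linear computation. The order of $a,b,c,d$ in the tour never enters. The proof uses no result of [K] and nothing about the cohomology classes of $j'$ and $m$, not even that they are cocycles.
2. **A shortened proof of Theorem B** (§3), using the same vertex lemma.
3. **A negative answer to [K, Question 5.4]**, which asks whether $\xi_G$ is always primitive (§4). Kuno established primitivity for $g\le2$ and for certain families, including chord diagrams. To my knowledge the question has remained open. Section 4 is not needed for Theorems A and B.

The *divisibility* of a nonzero $h\in H$ is the largest $n$ with $h\in nH$.

**Theorem C.** *As $g$ and $G$ vary, the divisibilities of $\xi_G$ are exactly the positive integers coprime to 6. Divisibility 5 occurs in every genus $g\ge3$.*

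Some ingredients have precedents. Reading intersection numbers from the tour is standard; see [BKP, K]. Massuyeau [M] uses the signs of the preferred orientation to build a 2-chain from a spine. Kuno and Takezawa [KT] cobound a different cocycle, due to Penner, by a sum of cyclically symmetric vertex terms.

## 2. Proof of Theorem A

Put $\varepsilon_x=1$ if the oriented edge $x$ is preferred and $\varepsilon_x=-1$ otherwise. Thus $\varepsilon_{\bar x}=-\varepsilon_x$.

**Lemma.** *At every vertex $v=(x,y,z)$, whichever edge is listed first,*
$$2\xi_v=\varepsilon_x(y-z)+\varepsilon_y(z-x)+\varepsilon_z(x-y),\tag{1}$$
$$\varepsilon_x+\varepsilon_y+\varepsilon_z=2(x\cdot y)-1.\tag{2}$$

*Proof.* From $x+y+z=0$ we get $x\cdot y=y\cdot z=z\cdot x$. So both identities are invariant under rotating $(x,y,z)$, and we may take $x$ earliest.

In type 1 the signs are $(+,-,-)$, so the right side of (1) is $2(y-z)$. The sides $x,\bar y,y,\bar x$ occur in this order, so the chords $\hat x$ and $\hat y$ are disjoint and $x\cdot y=0$.

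In type 2 the signs are $(+,-,+)$, so the right side of (1) is $2(x-z)$. The sides $x,\bar y,\bar x,y$ occur in this clockwise order. Place them west, north, east and south. Then $\hat x$ points east and $\hat y$ points north, so $x\cdot y=1$. ∎

*Proof of Theorem A.* Consider a flip. The tour passes through the affected region along
$$a\bar b,\ \ b\bar e\bar c,\ \ c\bar d,\ \ de\bar a\quad\text{in }G,\qquad\quad af\bar b,\ \ b\bar c,\ \ c\bar f\bar d,\ \ d\bar a\quad\text{in }G'.$$
Hence the oriented edges common to $G$ and $G'$ occur in the same order in both tours and keep their signs. They also keep their classes, since their dual loops can be chosen to avoid the region. So only the four affected vertices contribute to $\Delta=\xi_{G'}-\xi_G$.

Apply (1) to these vertices and collect the terms in each sign:
$$\begin{aligned}
2\Delta={}&\varepsilon_a(e-f-b-d)+\varepsilon_c(f-e-b-d)\\
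&+\varepsilon_b(a+c-e-f)+\varepsilon_d(a+c+e+f)\\
&+\varepsilon_e(b+c-a-d)+\varepsilon_f(a+b-c-d).
\end{aligned}$$
Since $e=c+d=-a-b$ and $f=a+d=-b-c$, this gives
$$\begin{aligned}
\Delta&=\varepsilon_a\,c+\varepsilon_c\,a-\varepsilon_b\,d-\varepsilon_d\,b-\varepsilon_e\,f-\varepsilon_f\,e\\
&=(\varepsilon_b+\varepsilon_c+\varepsilon_f)\,a+(\varepsilon_b-\varepsilon_d+\varepsilon_e+\varepsilon_f)\,b+(\varepsilon_a+\varepsilon_b+\varepsilon_e)\,c.
\end{aligned}$$
By (2), the coefficient of $a$ is $2(b\cdot c)-1$ and that of $c$ is $2(a\cdot b)-1$. Again by (2), the coefficient of $b$ is
$$(\varepsilon_a+\varepsilon_b+\varepsilon_e)-(\varepsilon_d+\varepsilon_a+\varepsilon_{\bar f})=2\,a\cdot(b+d)=2(c\cdot a).$$
Therefore $\Delta=2j'(W)-(a+c)=2j'(W)-m(W)$.

Equivariance holds because a mapping class carries the tour and markings of $G$ to those of its image. For uniqueness, the difference of two solutions is unchanged by flips, so it is a constant $h\in H$ fixed by $\mathcal M$. The Dehn twist about a simple closed curve $\gamma$ sends $h$ to $h\pm(h\cdot\gamma)\gamma$. Letting $\gamma$ run through a symplectic basis gives $h=0$. ∎

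**Remark.** The following picture explains the computation but is not needed for it. The four affected vertices are dual to the faces of a tetrahedron, whose pairs of opposite edges are $\{a,c\}$, $\{b,d\}$ and $\{e,f\}$. On it the signs form a 1-cochain $\varepsilon$ and the markings form a 1-cocycle $\mu$. Up to a constant, (1) is their antisymmetrized cup product $\varepsilon\wedge\mu$, and our computation is the Leibniz rule $\delta(\varepsilon\wedge\mu)=\delta\varepsilon\wedge\mu$. Identity (2) evaluates $\delta\varepsilon$. Its term $2(x\cdot y)$ produces $2j'$, and its term $-1$ produces $-m$.

## 3. Proof of Theorem B

All congruences in this section are modulo 2. The first and last steps follow [K].

**Reduction modulo 2.** We have $\xi_v\equiv x$ in type 1 and $\xi_v\equiv x+z$ in type 2. In both types this is the sum of the preferred edges entering $v$. No preferred edge enters $p$, so $\xi_G$ is congruent to the sum of all the edges of $G$, each taken once. Thus, for every closed walk $\gamma$ in $G$,
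$$\xi_G\cdot\gamma\equiv\operatorname{length}(\gamma).\tag{3}$$

**Non-vanishing.** If $\xi_G\in2H$, then $G$ is bipartite by (3). The number of edges is then the sum of the valencies in either vertex class. This sum is $1$ modulo 3 for the class containing $p$ and $0$ modulo 3 for the other, a contradiction.

**The form $q$.** Let $N(x)$ be the number of preferred edges strictly before $x$ in the tour. Regard $q$ as a function on unoriented edges. For either orientation,
$$q(x)\equiv N(x)+N(\bar x)+1.$$
At a vertex $(x,y,z)$ we have $N(\bar y)=N(x)+\frac12(1+\varepsilon_x)$, and cyclically. Adding these three equations and using (2) gives
$$q(x)+q(y)+q(z)\equiv\tfrac12(3+\varepsilon_x+\varepsilon_y+\varepsilon_z)+3\equiv x\cdot y.$$

Choose any quadratic form $Q$, for example $\sum u_iv_i$ in symplectic coordinates. It satisfies the same relation, because $z\equiv x+y$. Hence the set $\beta$ of edges on which $q$ and $Q$ differ has even degree at every trivalent vertex. The sum of all degrees is even, so the degree at $p$ is even too. Thus $\beta$ is a cycle modulo 2, and $h\mapsto Q(h)+h\cdot\beta$ is a quadratic form agreeing with $q$ on the edges. Call it $q$ as well.

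**The form $\bar q$.** Let $x$ be preferred. Pushing the chord $\hat x$ to $\partial D$ shows that it is freely homotopic to the closed walk formed by the edges strictly between $x$ and $\bar x$. By (3),
$$q(x)+\bar q(x)\equiv\xi_G\cdot x.$$
So the quadratic form $h\mapsto q(h)+\xi_G\cdot h$ agrees with $\bar q$ on the edges. Both forms are unique, since the edge classes generate $H$. ∎

## 4. Proof of Theorem C

### The divisibility is coprime to 6

By Theorem B it remains to show that $\xi_G\notin3H$. We reduce this to the classical parity obstruction to 3-edge-colouring.

By definition $\xi_G=\sum_x\kappa(x)\,x$, summed over all oriented edges, where $\kappa$ takes the values $1,-1,0$ in some order on the edges entering each trivalent vertex, and is $0$ on the edge entering $p$.

Suppose $\xi_G\in3H$. Pairing with closed walks shows that the cochain $x\mapsto\kappa(x)-\kappa(\bar x)$ sums to zero modulo 3 along each of them. So there is a $\mathbb Z/3$-valued function $u$ on the vertices with
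$$\kappa(x)+u(\text{end of }x)\equiv\kappa(\bar x)+u(\text{end of }\bar x)\pmod 3.$$
Colour each edge by this common value. Every trivalent vertex then meets all three colours. The edges of a colour not used on the tail pair off the $4g-1$ trivalent vertices, which is impossible.

### A family of spines

Take a plane binary tree with $2g$ leaves, with a tail attached at its root, and orient it away from $p$. Label the tail $0$. When an edge labelled $k$ splits, label the branch toured first $k+1$ and the other $k-1$. Let $\ell_1,\dots,\ell_{2g}$ be the leaf edges in tour order, with labels $k_1,\dots,k_{2g}$.

Partition the leaves into pairs. For each pair $i<i'$, join the ends of $\ell_i$ and $\ell_{i'}$ by two new edges $r,s$, so that these ends become the vertices
$$(\ell_i,\bar r,s)\qquad\text{and}\qquad(r,\bar s,\ell_{i'}).$$
The tour of the tree changes only by the substitutions
$$\ell_i\bar\ell_i\ \mapsto\ \ell_i\,r\,s\,\bar\ell_i,\qquad \ell_{i'}\bar\ell_{i'}\ \mapsto\ \ell_{i'}\,\bar r\,\bar s\,\bar\ell_{i'}.$$
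The resulting fatgraph $G$ has one boundary cycle and $4g-1$ trivalent vertices. It is therefore a spine of its thickening, which has genus $g$.

Both displayed vertices have type 2, with the earliest edge listed first. Their relations give $\ell_i=r-s=-\ell_{i'}$, so together they contribute
$$(\ell_i-s)+(r-\ell_{i'})=3\ell_i.$$
Also $\ell_i\cdot\bar r=1$ by (2), so $\ell_i$ is primitive.

Each branching vertex of the tree has type 1. Its contribution $y-z=\bar z-\bar y$ is the sum of the leaf classes in its second branch minus the sum of those in its first. These contributions add up to $-\sum_{i=1}^{2g}k_i\ell_i$. Hence
$$\xi_G=\sum_{\text{pairs }i<i'}(3-k_i+k_{i'})\,\ell_i.\tag{4}$$
In particular, a pair whose labels drop by exactly 3 contributes nothing.

### Divisibility 5

Split the tail, then both leaves, then the two middle leaves. The leaf labels are
$$(0)\to(1,-1)\to(2,0,0,-2)\to(2,1,-1,1,-1,-2).$$
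Pair the positions $\{1,5\}$, $\{2,6\}$ and $\{3,4\}$. The coefficients in (4) are $0$, $0$ and $5$. This is a spine of genus 3 with
$$\xi_G=5\ell_3.$$

To raise the genus by one, split any leaf, labelled $k$ say, and then split its first branch. This replaces the leaf by $(k+2,\,k,\,k-1)$. Pair the two outer leaves, and let the middle one take the place of the old leaf in the pairing. This only adds a zero coefficient to (4). So divisibility 5 occurs for every $g\ge3$.

### All divisibilities coprime to 6

Split a leaf labelled $k$ and keep splitting the first branch, making six splits in all. This replaces the leaf by
$$(k+6,\ k+4,\ k+3,\ k+2,\ k+1,\ k,\ k-1).$$
Pair the labels $(k+4,k+1)$, $(k+3,k)$ and $(k+2,k-1)$, which contribute nothing. Let the leaf labelled $k+6$ take the place of the old leaf.

Start from the tree $(1,-1)$, whose single coefficient in (4) is $1$. Applying this operation $n$ times to the first member of that pair changes the coefficient to $1-6n$. Applying it $n$ times to the second member changes it to $1+6n$. All other coefficients are zero. Every positive integer coprime to 6 has the form $|1\pm6n|$ with $n\ge0$, which completes the proof. ∎
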